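\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal constants in Burkholder-Rosenthal inequalities]{Optimal constants in $L^q$-valued Burkholder-Rosenthal inequalities and in estimates for stochastic integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

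\begin{abstract}
We determine, up to universal factors, the best constants in both directions of the $L^q$-valued Burkholder-Rosenthal inequalities of Dirksen and Yaroslavtsev, for all $p$ and $q$ simultaneously. This solves a problem posed by these authors. We do the same for their maximal inequalities for stochastic integrals, which we also extend to $p=1$. As a tool we prove that the $L^p$-decoupling constants of a Banach space, if finite, are bounded uniformly in $p\geq1$. This answers a question of Cox and Veraar for Banach spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fixed point arguments for stochastic evolution equations with jumps require moment bounds for vector-valued stochastic integrals in terms of predictable quantities. In $L^q$-spaces, two-sided bounds of this kind were found by Dirksen \cite{Dir14} for Poisson noise and by Dirksen and Yaroslavtsev \cite{DY} for arbitrary Hilbert space-valued local martingales. The latter result rests on an $L^q$-valued version of the Burkholder-Rosenthal inequalities \cite{Bur73}. The optimal dependence of its constants on $q$ and on the moment $p$ is posed as an open problem at the end of \cite[Section 3]{DY}. In this paper we solve that problem.

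Let $S$ be a measure space. We write $\|\cdot\|$ for the norm of the real space $L^q=L^q(S)$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ or $L^p(\Omega;L^q)$. Conjugate exponents are marked by a prime. \emph{The constants implicit in $\lesssim$ and $\eqsim$, and those denoted by $C$, are universal.} For a finite $L^q$-valued sequence $f=(f_i)_{i\geq1}$ adapted to $(\cF_i)_{i\geq0}$, put
\[
\sigma(f)=\Big\|\Big(\sum_i\E_{i-1}|f_i|^2\Big)^{1/2}\Big\|,\qquad
\delta_r(f)=\Big(\sum_i\E_{i-1}\|f_i\|^r\Big)^{1/r}.
\]
The spaces $S^p_q$, $D^p_{q,q}$ and $D^p_{p,q}$ have the norms $\|\sigma(f)\|_p$, $\|\delta_q(f)\|_p$ and $\|\delta_p(f)\|_p$. With the usual norms on sums and intersections, $s_{p,q}$ denotes
\begin{equation}\label{eq:six}
\begin{array}{rll}
\text{(I)}& S^p_q\cap D^p_{q,q}\cap D^p_{p,q}&\text{if } 2\leq q\leq p,\\[2pt]
\text{(II)}& S^p_q\cap (D^p_{q,q}+D^p_{p,q})&\text{if } 2\leq p\leq q,\\[2pt]
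\text{(III)}& (S^p_q\cap D^p_{q,q})+D^p_{p,q}&\text{if } p<2\leq q,\\[2pt]
\text{(IV)}& (S^p_q+D^p_{q,q})\cap D^p_{p,q}&\text{if } q<2\leq p,\\[2pt]
\text{(V)}& S^p_q+(D^p_{q,q}\cap D^p_{p,q})&\text{if } q\leq p\leq2,\\[2pt]
\text{(VI)}& S^p_q+D^p_{q,q}+D^p_{p,q}&\text{if } p\leq q\leq2.
\end{array}
\end{equation}
The space $\hat s_{p,q}$ is formed in the same way from martingale difference sequences only. Let $\mathsf U_{p,q}$ and $\mathsf L_{p,q}$ be the least constants such that
\[
\|M_\infty\|_p\leq \mathsf U_{p,q}\|d\|_{\hat s_{p,q}},\qquad
\|d\|_{\hat s_{p,q}}\leq \mathsf L_{p,q}\|M_\infty\|_p
\]
for every $S$ and every finite martingale $M_n=\sum_{i\leq n}d_i$. Define $\mathsf U^*_{p,q}$ and $\mathsf L^*_{p,q}$ likewise, with $M^*=\sup_n\|M_n\|$ in place of $M_\infty$. By \cite[Theorem 1.1]{DY} and Doob's inequality, all four constants are finite if $1<p,q<\infty$. Put
\begin{gather*}
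\kappa(r)=\frac{r}{1+\log r},\qquad
\ell^*_{p,q}=\sqrt p+q'\sqrt q\,p^{1/q},\\
\ell_{p,q}=p'+\sqrt p+q'\sqrt q\,p^{1/q}(p')^{1/q'}.
\end{gather*}

\begin{theorem}\label{thm:BR}
Let $1\leq p,q<\infty$. Then
\begin{gather*}
\mathsf U_{p,q}\eqsim\mathsf U^*_{p,q}\eqsim\kappa(p\vee q),\\
\mathsf L^*_{p,q}\eqsim\ell^*_{p,q}\quad(q>1),\qquad
\mathsf L_{p,q}\eqsim\ell_{p,q}\quad(p,q>1).
\end{gather*}
\end{theorem}

In the individual ranges the lower constants have the following orders.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
&\text{(I), (II)}&\text{(III)}&\text{(IV), (V)}&\text{(VI)}\\ \hline
\mathsf L^*_{p,q}&\sqrt{p\vee q}&\sqrt q&q'p^{1/q}&q'\\[2pt]
\mathsf L_{p,q}&\sqrt{p\vee q}&p'+\sqrt q\,(p')^{1/q'}&q'p^{1/q}&p'
\end{array}
\end{equation}

Now let $M$ be a local martingale with values in a Hilbert space $H$, and let $\Phi$ be an elementary predictable $\mathcal L(H,L^q)$-valued process. The main theorem of \cite{DY} states that for $1<p,q<\infty$ the quantity $\|(\Phi\cdot M)^*\|_p$ is equivalent to a predictable norm $\tn{\Phi}_{M,p,q}$. This norm is recalled in \eqref{eq:DYnorm}. It consists of a Gaussian norm for the continuous part and of analogues of \eqref{eq:six} for the jumps.

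\begin{theorem}\label{thm:SI}
Let $1\leq p<\infty$ and $1<q<\infty$. Then
\[
\frac{1}{\sqrt q\,\ell^*_{p,q}}\tn{\Phi}_{M,p,q}\lesssim
\Big(\E\sup_{t\geq0}\Big\|\int_0^t\Phi\ud M\Big\|^p\Big)^{1/p}
\lesssim\kappa(p\vee q)\,\tn{\Phi}_{M,p,q}.
\]
For every $p$ and $q$, both constants are optimal up to a universal factor. If the Gaussian norm is replaced by the equivalent square function norm, the same assertions hold with $\ell^*_{p,q}$ in place of $\sqrt q\,\ell^*_{p,q}$.
\end{theorem}

As in \cite{DY}, and in Hitczenko's work on the scalar case \cite{Hit90,Hit94}, the upper bounds are obtained by decoupling. For a Banach space $X$, let $\dec_p(X)$ be the least constant such that
\[
\Big\|\sum_i d_i\Big\|_p\leq\dec_p(X)\Big\|\sum_i e_i\Big\|_p
\]
whenever $(d_i)$ is a finite adapted sequence in $L^p(\Omega;X)$ and $(e_i)$ is its decoupled tangent sequence. Hitczenko \cite{Hit94} proved that $\sup_{p\geq1}\dec_p(\R)<\infty$. Cox and Veraar \cite{CV} extended this to Hilbert spaces. In general they obtained a bound that grows linearly in $p$, and they asked whether the constant can be taken independent of $p$. Linear growth would already be too much for Theorem~\ref{thm:BR}, so we first answer their question for Banach spaces.

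\begin{theorem}\label{thm:dec}
For every Banach space $X$ and all $1\leq r\leq p<\infty$,
\[
\dec_p(X)\lesssim\dec_r(X).
\]
If $M_n=\sum_{i\leq n}d_i$ is a finite martingale in $L^p(\Omega;X)$, then also
\[
\|M^*\|_p\lesssim\dec_r(X)\Big\|\sum_ie_i\Big\|_p .
\]
\end{theorem}

We prove Theorem~\ref{thm:dec} by applying the $L^r$-inequality under a new measure that is concentrated on the event to be estimated. The lower bounds in Theorem~\ref{thm:BR}, which come from duality in \cite{DY}, are proved here by explicit decompositions. In the range (III) we use a second change of measure, which separates the size of a martingale from its direction. These two parts produce the terms $p'$ and $\sqrt q\,(p')^{1/q'}$.

Section~\ref{sec:prelim} collects the tools and Section~\ref{sec:dec} contains the proof of Theorem~\ref{thm:dec}. In Section~\ref{sec:BR} we prove Theorem~\ref{thm:BR} and compare it with earlier work. Stochastic integrals are treated in Section~\ref{sec:SI}.

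\section{Preliminaries}\label{sec:prelim}

All random variables are separably valued, so we may assume that $S$ is $\sigma$-finite and that $L^q$ is separable. Filtrations satisfy the usual conditions, and discrete time is viewed as a special case of continuous time. We refer to \cite{DM,JS} for the general theory of processes.

\subsection{Norms of jumps}
A \emph{jump process} is an optional $L^q$-valued process $f$, with $f_0=0$, such that $\{u\leq t:\|f_u\|>\eps\}$ is a.s.\ finite for all $t,\eps>0$. Let $\nu^f$ be the compensator of the random measure that has a unit mass at each point $(t,f_t)$ with $f_t\neq0$. Writing $\star$ for integration over $[0,t]\times L^q$, put
\[
\br f_t=(|x|^2\star\nu^f)_t,\qquad
\sigma_t(f)=\|\br f_t^{1/2}\|,\qquad
\delta_{r,t}(f)=(\|x\|^r\star\nu^f)_t^{1/r}.
\]
We omit $t$ if $t=\infty$, and define $\|f\|_{s_{p,q}}$ by \eqref{eq:six}.

Using the compensator of a pair $(f,g)$, one sees that $\sigma$ and $\delta_r$ are a.s.\ subadditive, and monotone for the order $|f|\leq|g|$. Minkowski's inequality gives
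\begin{equation}\label{eq:mink}
\sigma\leq\delta_2\quad(q\geq2),\qquad \delta_2\leq\sigma\quad(q\leq2).
\end{equation}
In a decomposition $f=\sum_jf^j$ we can replace $f^j$ by $f|f^j|/\sum_k|f^k|$. Hence we always assume that $|f^j|\leq|f|$. It follows that $\|\cdot\|_{s_{p,q}}$ is monotone and that, for sequences, it agrees with the norm in the introduction.

If $\sum_{u\leq t}\|f_u\|$ is locally integrable, let
\[
I(f)_t=\sum_{u\leq t}f_u-(x\star\nu^f)_t .
\]
The jumps of this local martingale are $f-\hat f$, where $\hat f_t=\int x\,\nu^f(\{t\},\mathrm dx)$. By Jensen's inequality,
\begin{equation}\label{eq:centre}
\sigma(f-\hat f)\leq2\sigma(f),\qquad\delta_r(f-\hat f)\leq2\delta_r(f)\quad(r\geq1).
\end{equation}
In particular, $\|d\|_{s_{p,q}}\leq\|d\|_{\hat s_{p,q}}\leq2\|d\|_{s_{p,q}}$ for martingale difference sequences.

We call $M$ \emph{admissible} if $M_0=0$ and $M$ is either a finite discrete $L^q$-valued martingale or a local martingale with values in a finite-dimensional subspace of $L^q$. Then $M(s)$ is a real local martingale for a.e.\ $s\in S$. Let $M^c$ be the continuous martingale part. With brackets taken pointwise on $S$, put
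\[
\br M=\br{M^c}+\br{\Delta M},\qquad\sigma_t(M)=\|\br M_t^{1/2}\|,\qquad\delta_{r,t}(M)=\delta_{r,t}(\Delta M),
\]
and
\[
\tn M_{p,q}=\|\sigma(M^c)\|_p+\|\Delta M\|_{s_{p,q}}.
\]
We write $M_t^*=\sup_{u\leq t}\|M_u\|$, and $\theta_t(M)=\sup_{u\leq t}|M_u|$ for the pointwise maximal function.

\subsection{Three classical inequalities}
The first is due to Talagrand \cite{Tal}; see also \cite[Theorem 6.20]{LT}. For $p\leq2$ it is Hoffmann-J{\o}rgensen's inequality. If $p\geq1$ and the $\xi_i$ are independent, mean-zero and Banach space-valued, then
\begin{equation}\label{eq:Tal}
\Big\|\sum_i\xi_i\Big\|_p\lesssim\kappa(p)\Big(\Big\|\sum_i\xi_i\Big\|_1+\Big(\sum_i\E\|\xi_i\|^p\Big)^{1/p}\Big).
\end{equation}
By centring, \eqref{eq:Tal} also holds for independent nonnegative real $\xi_i$.

The second is the Garsia-Neveu lemma \cite[VI.99]{DM}.

\begin{lemma}\label{lem:Garsia}
Let $A$ be adapted, increasing and c\`adl\`ag with $A_0=0$, and let $\xi\geq0$ and $r\geq1$. Then $\|A_\infty\|_r\leq r\|\xi\|_r$ in each of the following cases:
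\begin{enumerate}
\item[(a)] $A$ is predictable and $\E(A_\infty-A_\tau|\cF_\tau)\leq\E(\xi|\cF_\tau)$ for all stopping times $\tau$;
\item[(b)] $\E(A_\infty-A_{\tau-}|\cF_\tau)\leq\E(\xi|\cF_\tau)$ for all stopping times $\tau$.
\end{enumerate}
\end{lemma}

The third is a form of Lenglart's domination inequality \cite{Len}.

\begin{lemma}\label{lem:Leng}
Let $G,R\geq0$ be increasing, with $G$ optional, $R$ predictable and $R_0=0$. If $\|G_\tau\|_q\leq\|R_\tau\|_q$ for all bounded stopping times $\tau$, then $\|G_\infty\|_p\leq2\|R_\infty\|_p$ for $1\leq p\leq q$.
\end{lemma}

\begin{proof}
The predictable set $\{R^q\leq\lambda\}$ is an increasing union of intervals $[0,\tau_n]$ with bounded stopping times $\tau_n$. Hence
\[
\E(G_\infty^q\wedge\lambda)\leq\lambda\bP(R_\infty^q>\lambda)+\lim_n\E R_{\tau_n}^q\leq2\E(R_\infty^q\wedge\lambda).
\]
Integrate against $\lambda^{p/q-2}\ud\lambda$ if $p<q$, and let $\lambda\to\infty$ if $p=q$.
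\end{proof}

We also need a truncation at a predictable level.

\begin{lemma}\label{lem:trunc}
Let $p\geq1$ and let $f$ be a jump process with $\delta_p(f)<\infty$ a.s. Put $B_t=\delta_{p,t}(f)$, $f^\sharp=f\one_{\{\|f\|>2B\}}$ and $f^\flat=f-f^\sharp$. Then
\[
\delta_r(f^\flat)\leq2B_\infty\quad(r\geq p),\qquad\delta_{1,t}(f^\sharp)\leq2B_t .
\]
\end{lemma}

\begin{proof}
Since $B$ is predictable, $\delta_r(f^\flat)^r\leq(2B_\infty)^{r-p}B_\infty^p$ and
\[
\delta_{1,t}(f^\sharp)\leq\int_0^t(2B_u)^{1-p}\ud(B_u^p)\leq p2^{1-p}B_t\leq2B_t.\qedhere
\]
\end{proof}

\section{The decoupling constants of a Banach space}\label{sec:dec}

We use the product model for decoupled tangent sequences (cf.\ \cite[Section 4.3]{KW}). The coordinates of $\omega=(\omega_1,\dots,\omega_n)$ lie in a Polish space, $\bP$ is given by transition kernels $P_i(\omega_{<i};\cdot)$, and $d_i=d_i(\omega_{<i},\omega_i)$. Given $\omega$, choose $\omega_1',\dots,\omega_n'$ independently with laws $P_i(\omega_{<i};\cdot)$. Then $e_i=d_i(\omega_{<i},\omega_i')$ is the decoupled tangent sequence. The general case reduces to this model: let $\omega_i$ record $d_i$ and the law of $d_{i+1}$ given $\cF_i$, and condition on the law of $d_1$ given $\cF_0$.

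Suppose that $(d_i)$ is a martingale difference sequence in $L^p(\Omega;X)$. Write $\E'$ for integration in $\omega'$, and put
\[
M_k'=\sum_{i\leq k}e_i,\qquad A_k=(\E'\|M_k'\|^p)^{1/p},\qquad K=\dec_r(X).
\]
We may assume that $1\leq K<\infty$. Omitting terms from a sum of independent mean-zero vectors does not increase its $L^p$-norm. Thus $(A_k)$ is increasing, and it is clearly predictable.

\begin{lemma}\label{lem:tilt}
If $1\leq r\leq p$ and $A_n\leq a$ a.s., then $\bP(M^*>t)\leq(4Ka/t)^{p/2}$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $F=\{M^*>t\}$ and suppose that $\pi=\bP(F)>0$. If $r=p$, stop $M$ when its norm exceeds $t$. This gives $\pi\leq(Ka/t)^p$, which suffices because $\pi\leq1$.

Now let $\alpha=r/p<1$. Put $Z_k=\bP(F|\cF_k)/\pi$ and $Y_k=Z_k/Z_{k-1}$, with $Y_k=1$ if $Z_{k-1}=0$. Define
\[
c_k=\E_{k-1}Y_k^{1-\alpha}\in(0,1],\qquad
\Lambda_k=\prod_{i\leq k}c_i^{-1},\qquad
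\widetilde P_k=c_k^{-1}Y_k^{1-\alpha}P_k .
\]
The sequence $\Lambda$ is predictable and increasing, and $\Lambda_0=1$. The kernels $\widetilde P_k$ define a probability measure $\widetilde\bP$ with density
\[
Z_n^{1-\alpha}\Lambda_n=\pi^{\alpha-1}\one_F\Lambda_n .
\]
Hence $\E\one_F\Lambda_n=\pi^{1-\alpha}$. By Markov's inequality, the event $F'=F\cap\{\Lambda_n\leq2\pi^{-\alpha}\}$ has $\bP(F')\geq\pi/2$. Therefore $\widetilde\bP(F')\geq\pi^\alpha/2$.

Let $\tau$ be the first $k<n$ with $\|M_k\|>t$ or $\Lambda_{k+1}>2\pi^{-\alpha}$, and let $\tau=n$ if there is no such $k$. This is a stopping time. We have $\Lambda_\tau\leq2\pi^{-\alpha}$, and $\|M_\tau\|>t$ on $F'$.

Fix $\omega$ and put $Y_i'=Y_i(\omega_{<i},\omega_i')$. Under $\E'$ these variables are independent with mean one. H\"older's inequality with exponents $1/(1-\alpha)$ and $1/\alpha$ gives
\[
\widetilde\E'\|M_\tau'\|^r
=\Lambda_\tau\,\E'\Big[\Big(\prod_{i\leq\tau}Y_i'\Big)^{1-\alpha}\|M_\tau'\|^r\Big]
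\leq\Lambda_\tau A_\tau^r\leq2\pi^{-\alpha}a^r .
\]
Now apply the $L^r$-decoupling inequality, under the new kernels, to the adapted sequence $(\one_{\{i\leq\tau\}}d_i)$. Its terms lie in $L^r(\widetilde\bP;X)$ by tangency and the last bound with $\tau\wedge k$ in place of $\tau$. We obtain
\[
\tfrac12\pi^\alpha t^r\leq\widetilde\E\|M_\tau\|^r\leq2K^r\pi^{-\alpha}a^r .
\]
Thus $\pi^{2r/p}\leq4(Ka/t)^r$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
\emph{Step 1: martingales.} Let $d^*=\max_i\|d_i\|$, $\eps=1/(144K)$ and $\lambda>0$. Let $\tau$ be the first time that $\|M_k\|>\lambda$. On $\{\tau=k\}$ fix $\omega_1,\dots,\omega_k$, and apply Lemma~\ref{lem:tilt} to $(d_i\one_{\{A_i\leq\eps\lambda\}})_{i>k}$ with $a=\eps\lambda$ and $t=\lambda$. Since $\|M_\tau\|\leq2\lambda$ when $d^*\leq\eps\lambda$, we get
\[
\bP(M^*>3\lambda,\ A_n\vee d^*\leq\eps\lambda)\leq6^{-p}\,\bP(M^*>\lambda).
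\]
Integration against $p\lambda^{p-1}\ud\lambda$ yields
\[
\tfrac13\|M^*\|_p\leq\tfrac16\|M^*\|_p+\eps^{-1}\|A_n\vee d^*\|_p .
\]
Here $\|A_n\|_p=\|M_n'\|_p$. Moreover, $\bP(d^*>t)\leq2\bP(\max_i\|e_i\|>t)$ by \cite[Theorem 5.2.1]{KW}. Conditional symmetrization and L\'evy's inequality therefore give $\|d^*\|_p\leq8\|M_n'\|_p$. This proves the maximal inequality.

\emph{Step 2: adapted sequences.} Put $m=\sum_i\E_{i-1}d_i=\E'\sum_ie_i$. Then $\|m\|_p\leq\|\sum_ie_i\|_p$. Applying Step 1 to $(d_i-\E_{i-1}d_i)$, we find
\[
\Big\|\sum_id_i\Big\|_p\leq\|m\|_p+CK\Big\|\sum_ie_i-m\Big\|_p\lesssim K\Big\|\sum_ie_i\Big\|_p.\qedhere
\]
\end{proof}

\begin{remark}
Step 1 is the good-$\lambda$ method of \cite{Bur73}, which was applied to decoupling in \cite{Hit94,CV}. The new ingredient is Lemma~\ref{lem:tilt}. The $c_k$ in its proof are conditional Hellinger integrals (cf.\ \cite[Chapter IV]{JS}), and the halving of the exponent has a precedent in de la Pe\~na's inequality for moment generating functions \cite{dlP}.

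Theorem~\ref{thm:dec} and \eqref{eq:Tal} show that for every $X$-valued martingale and every $p\geq1$,
\[
\|M^*\|_p\lesssim\dec_1(X)\,\kappa(p)\Big(\big\|\E'\|M_n'\|\big\|_p+\Big(\sum_i\E\|d_i\|^p\Big)^{1/p}\Big).
\]
Since $\dec_1(X)<\infty$ for UMD spaces \cite{CV}, the scalar order $p/\log p$ persists in all of them.
\end{remark}

\section{$L^q$-valued Burkholder-Rosenthal inequalities}\label{sec:BR}

\subsection{Upper bounds}
We begin with independent summands.

\begin{lemma}\label{lem:indep}
Let $\xi=(\xi_i)$ be a finite sequence of independent mean-zero $L^q$-valued random variables.
\begin{enumerate}
\item[(a)] If $1\leq q\leq2$, then $\|\sum_i\xi_i\|_2\leq\sigma(\xi)$ and $\|\sum_i\xi_i\|_q\leq2\delta_q(\xi)$.
\item[(b)] If $2\leq q\leq p$, then $\|\sum_i\xi_i\|_p\lesssim\kappa(p)(\sigma(\xi)+\delta_q(\xi)+\delta_p(\xi))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (a) is Minkowski's inequality. The second follows by symmetrization at each point of $S$.

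For (b), put $w=(\sum_i\E|\xi_i|^q)^{1/q}$, so that $\|w\|=\delta_q(\xi)$. Pointwise on $S$, define
\[
\chi_i=\one_{\{|\xi_i|>w\}},\qquad\eta_i=\chi_i\xi_i,\qquad\zeta_i=\xi_i-\eta_i.
\]
Then
\[
\sum_i\E|\zeta_i|^p\leq w^p,\qquad\sum_i\E|\eta_i|\leq w,\qquad\sum_i\E\chi_i\leq1.
\]
Minkowski's inequality and the scalar case of \eqref{eq:Tal} give
\[
\Big\|\sum_i(\zeta_i-\E\zeta_i)\Big\|_p
\leq\Big\|\sum_i(\zeta_i-\E\zeta_i)\Big\|_{L^q(S;L^p(\Omega))}
\lesssim\kappa(p)(\sigma(\xi)+\delta_q(\xi)).
\]
Also $\|\sum_i\E\eta_i\|\leq\delta_q(\xi)$. It remains to estimate $\sum_i\eta_i$.

Let $N=\sum_i\chi_i$. H\"older's inequality gives $|\sum_i\eta_i|^q\leq N^{q-1}\sum_i|\xi_i|^q$, and \eqref{eq:Tal} gives $\|N(s)\|_p\lesssim\kappa(p)$ for a.e.\ $s$. Let $J$ be an independent, uniformly distributed subset of the indices, and put $N_J=\sum_{j\notin J}\chi_j$. For each $i$ we have $N\leq\E_J(1+2N_J\,|\,i\in J)$. By Jensen's inequality,
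\[
\Big\|\sum_i\eta_i\Big\|^q\leq2\,\E_J\int_S(1+2N_J)^{q-1}\sum_{i\in J}|\xi_i|^q\ud s .
\]
For fixed $J$, the two factors depend on disjoint sets of the $\xi_i$. Take the norm in $L^{p/q}(\Omega)$, integrating first over $(\xi_j)_{j\notin J}$ and using Minkowski's inequality. This gives
\begin{align*}
\Big\|\sum_i\eta_i\Big\|_p^q
&\leq2(C\kappa(p))^{q-1}\Big\|\sum_i\|\xi_i\|^q\Big\|_{p/q}\\
&\lesssim(C\kappa(p))^{q-1}\kappa(p/q)\,(\delta_q(\xi)^q+\delta_p(\xi)^q),
\end{align*}
where the last step is \eqref{eq:Tal} again. Since $\kappa$ is increasing, (b) follows.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $1\leq p,q<\infty$ and let $f$ be a finite adapted sequence in $L^1(\Omega;L^q)$. Then $\|I(f)^*\|_p\lesssim\kappa(p\vee q)\|f\|_{s_{p,q}}$.
\end{proposition}

\begin{proof}
\emph{Step 1: $p\geq q$.} By \eqref{eq:centre} we may assume that $f$ and its summands are martingale difference sequences. Fubini's theorem and \cite{Hit94} give $\dec_q(L^q)\leq\dec_q(\R)\lesssim1$. By Theorem~\ref{thm:dec} it suffices to estimate $\|\sum_ie_i\|_p$, where $e$ is the decoupled tangent sequence of $f$. The summands of a decomposition are decoupled jointly. Given $\omega$, each becomes an independent mean-zero sequence, with the same values of $\sigma$ and $\delta_r$ as before.

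Case (I) now follows from Lemma~\ref{lem:indep}(b). If $q\leq2$ and $f=f^1+f^2$, then \eqref{eq:Tal} and Lemma~\ref{lem:indep}(a) give
\[
\Big(\E'\Big\|\sum_ie_i\Big\|^p\Big)^{1/p}\lesssim\kappa(p)\big(\sigma(f^1)+\delta_q(f^2)+\delta_p(f)\big).
\]
This settles (IV). With $f^1=0$ it also handles the summand in $D^p_{q,q}\cap D^p_{p,q}$ in (V). The summand in $S^p_q$ is covered by the first bound in Lemma~\ref{lem:indep}(a).

\emph{Step 2: $p<q$.} Apply Step 1, with both exponents equal to $q$, to stopped sequences. Lemma~\ref{lem:Leng} then shows that every integrable adapted sequence $g$ satisfies
\begin{equation}\label{eq:down}
\|I(g)^*\|_p\lesssim
\begin{cases}
\kappa(q)\,\|\sigma(g)+\delta_q(g)\|_p,&q\geq2,\\
\min\{\|\sigma(g)\|_p,\|\delta_q(g)\|_p\},&q\leq2.
\end{cases}
\end{equation}
Since $|f^j|\leq|f|$ in our decompositions, this covers every summand in (II), (III) and (VI) except the one in $D^p_{p,q}$. Call that summand $h$, and write $h=h^\flat+h^\sharp$ as in Lemma~\ref{lem:trunc}.

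We have $\delta_q(h^\flat)\leq2\delta_p(h)$. In (II), $\sigma(h^\flat)\leq\sigma(f)$. In (III), $\sigma(h^\flat)\leq\delta_2(h^\flat)\leq2\delta_p(h)$. So \eqref{eq:down} gives the required bound for $h^\flat$.

For the real sequence $\eta_i=\|h_i^\sharp\|$ we have $I(h^\sharp)^*\leq|I(\eta)_\infty|+2\delta_1(\eta)$ and $\delta_1(\eta)+\delta_p(\eta)\leq3\delta_p(h)$. If $p\geq2$, then also $\delta_2(\eta)\leq\delta_1(\eta)+\delta_p(\eta)$. The scalar case of Step 1, with both exponents equal to $p$, gives $\|I(h^\sharp)^*\|_p\lesssim\kappa(p)\|\delta_p(h)\|_p$.
\end{proof}

\subsection{Lower bounds}
We prove these in discrete and continuous time at once.

\begin{proposition}\label{prop:lower}
Let $1\leq p<\infty$ and $1<q<\infty$, and let $M$ be admissible with $M^*\in L^p$. Then $\tn M_{p,q}\lesssim\ell^*_{p,q}\|M^*\|_p$. If $p>1$, then also $\tn M_{p,q}\lesssim\ell_{p,q}\|M_\infty\|_p$.
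\end{proposition}

Each entry of \eqref{eq:table} is at most the corresponding $\ell^*_{p,q}$ or $\ell_{p,q}$, so it suffices to obtain the constants in that table. Throughout this subsection $M$ is as in the proposition. We will use that $\mathrm d(a^r)\leq ra^{r-1}\ud a$ for $r\geq1$ and increasing c\`adl\`ag $a\geq0$. The first lemma extends a well-known scalar inequality; see \cite{Gar,Wang}.

\begin{lemma}\label{lem:high}
If $2\leq q\leq p$, then
\[
\|\sigma(M)\|_p\leq\sqrt{p/2}\,\|M_\infty\|_p,\qquad
\|\delta_q(M)\|_p+\|\delta_p(M)\|_p\lesssim(p/q)^{1/q}\|M_\infty\|_p .
\]
\end{lemma}

\begin{proof}
Let $m$ be a real $L^2$-bounded martingale with $m_0=0$. For a predictable time $\tau$,
\[
\E\big(\br m_\infty-\br m_{\tau-}\big)
=\E(m_\infty-m_{\tau-})^2\one_{\{\tau<\infty\}}
\leq\E m_\infty^2\one_{\{\tau<\infty\}}.
\]
Let $w\geq0$ be predictable, increasing and c\`adl\`ag. Taking $\tau=\inf\{t:w_t\geq\lambda\}$ and integrating in $\lambda$, we get $\E\int w\ud\br m\leq\E w_\infty m_\infty^2$.

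Write $\sigma_t=\sigma_t(M)$ and suppose first that $\sigma_\infty$ is bounded. Apply the last inequality for each $s$, with $w_t=\sigma_t^{p-q}\br M_t^{q/2-1}$. Together with H\"older's inequality on $S$, it gives
\[
\E\sigma_\infty^p\leq\frac p2\,\E\int_S\int_0^\infty w\ud\br M\ud s
\leq\frac p2\,\E\int_Sw_\infty|M_\infty|^2\ud s
\leq\frac p2\,\E\sigma_\infty^{p-2}\|M_\infty\|^2 .
\]
The first assertion follows from H\"older's inequality on $\Omega$. By stopping, it holds whenever the predictable process $\sigma$ is finite, and in particular for real martingales. Fubini's theorem then gives the case $p=q$, which shows that $\sigma$ is always finite.

Clarkson's inequality and convexity give $|x+h|^q\geq|x|^q+q|x|^{q-2}xh+2^{1-q}|h|^q$. By It\^o's formula for each $s$,
\[
\E\Big(\sum_{t>\tau}\|\Delta M_t\|^q\,\Big|\,\cF_\tau\Big)\leq2^{q-1}\E(\|M_\infty\|^q|\cF_\tau)
\]
for all stopping times $\tau$. So Lemma~\ref{lem:Garsia}, with $r=p/q$ and $\xi=2^{q+1}(M^*)^q$, applies both to $\sum\|\Delta M\|^q$ and to its compensator. Since $\E\delta_p(M)^p\leq\E(\sum\|\Delta M\|^q)^{p/q}$, Doob's inequality completes the proof.
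\end{proof}

For $q\leq2$ we use a scalar estimate with weights.

\begin{lemma}\label{lem:scalar}
Let $1\leq r\leq2$. Let $m$ be a real martingale, put $\theta_t=\sup_{u\leq t}|m_u|$, and suppose that $\theta_\infty\in L^r$. Define
\[
a_t=\int_0^t\theta_{u-}^{r-2}\ud\br{m^c}_u+\sum_{0<u\leq t}\theta_{u-}^{r-2}|\Delta m_u|^2\one_{\{0<|\Delta m_u|\leq3\theta_{u-}\}}.
\]
Then $\E(a_\infty-a_\tau|\cF_\tau)\lesssim\E(\sup_{t\geq\tau}|m_t|^r|\cF_\tau)$ for all stopping times $\tau$.
\end{lemma}

\begin{proof}
The function $\varphi(x,y)=(x^2+y^2)^{r/2}$ is convex in $x$ and increasing in $y>0$. It satisfies $\varphi_{xx}\geq17^{-3/2}y^{r-2}$ for $|x|\leq4y$. Put $y_t=\theta_t\vee\eps$, and define $a^\eps$ like $a$ but with the weight $y_-^{r-2}$. By It\^o's formula, $\varphi(m,y)-\frac12\,17^{-3/2}a^\eps$ is a local submartingale. Moreover, $\varphi(m,y)$ has an integrable majorant, and
\[
\varphi(m_\infty,y_\infty)-\varphi(m_\tau,y_\tau)\leq|m_\infty|^r+y_\infty^r-y_\tau^r\leq2\sup_{t\geq\tau}|m_t|^r .
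\]
This gives the bound for $a^\eps$. Let $\eps\downarrow0$, noting that $\br{m^c}$ does not charge $\{\theta_-=0\}$.
\end{proof}

Let $\theta=\theta(M)$. Following Davis \cite{Dav}, but pointwise on $S$, we split
\[
f=\Delta M\,\one_{\{|\Delta M|\leq3\theta_-\}},\qquad h=\Delta M-f,
\]
and put $\Gamma_t(M)=\sigma_t(M^c)+\sigma_t(f)+\delta_{q,t}(h)$. Note that $\Gamma_\infty(M^\tau)=\Gamma_\tau(M)$.

\begin{lemma}\label{lem:low}
Let $1<q\leq2$ and $p\geq q$. Then $\|\Gamma_\infty(M)\|_q\lesssim\|\theta_\infty(M)\|_q$ and
\[
\tn M_{p,q}\lesssim q'p^{1/q}\|M_\infty\|_p .
\]
\end{lemma}

\begin{proof}
Let $a(s)$ be the process of Lemma~\ref{lem:scalar} for $m=M(s)$ and $r=q$. Put
\[
A_t=\int_Sa_t\ud s,\qquad\Theta_t=\|\theta_t\|^q,\qquad H_t=\sum_{u\leq t}\|h_u\|^q .
\]
Since $|h|\leq3\Delta\theta$, we have $\mathrm dH\leq9\ud\Theta$. Also $\Theta_\infty-\Theta_{\tau-}\leq\|\sup_{t\geq\tau}|M_t|\|^q$. Lemma~\ref{lem:scalar} and the conditional Doob inequality, applied for each $s$, give
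\begin{equation}\label{eq:pot}
\E(A_\infty-A_\tau+\Theta_\infty-\Theta_{\tau-}|\cF_\tau)\lesssim(q')^q\,\E(\|M_\infty\|^q|\cF_\tau).
\end{equation}
Lemma~\ref{lem:scalar} also gives $\E A_\infty\lesssim\E\Theta_\infty$.

Let $\tilde a$ and $\widetilde A$ be the compensators of $a$ and $A$. Pointwise on $S$,
\[
\br{M^c}_\infty+\br f_\infty\leq\theta_\infty^{2-q}\tilde a_\infty,\qquad
\sum_t|f_t|^2\leq\theta_\infty^{2-q}a_\infty .
\]
By Young's inequality,
\begin{equation}\label{eq:young}
\sigma(M^c)^q\vee\sigma(f)^q\leq\Theta_\infty+\widetilde A_\infty,\qquad
\Big\|\Big(\sum_t|f_t|^2\Big)^{1/2}\Big\|^q\leq\Theta_\infty+A_\infty .
\end{equation}
As $\delta_{q,\cdot}(h)^q$ is the compensator of $H$, the first assertion follows.

By \eqref{eq:pot} and Lemma~\ref{lem:Garsia}, the $L^{p/q}$-norms of $\Theta_\infty$, $\widetilde A_\infty$, $H_\infty$ and $\delta_q(h)^q$ are all $\lesssim p(q')^q\|M_\infty\|_p^q$. Since $\E\delta_p(h)^p\leq\E H_\infty^{p/q}$, we obtain
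\[
\|\Gamma_\infty(M)\|_p+\|\delta_p(h)\|_p\lesssim q'p^{1/q}\|M_\infty\|_p .
\]
This proves the second assertion in case (V).

In case (IV) we also need to bound $\delta_p(f)$. Now $p\geq2$, and $\Delta A\leq3\|\Delta M\|^q\leq12(M^*)^q$. So Lemma~\ref{lem:Garsia}(b) and Doob's inequality give the same bound for $A_\infty$ as for $\widetilde A_\infty$. We conclude by \eqref{eq:young} and the inequality $(\sum_t\|f_t\|^p)^{1/p}\leq\|(\sum_t|f_t|^2)^{1/2}\|$.
\end{proof}

To reach $p<q$ we need a Davis decomposition whose constants do not grow with $p$.

\begin{lemma}\label{lem:Davis}
One can write $M=N+V$, with $N$ and $V$ admissible and $V^c=0$, so that
\[
\|\delta_1(V)+\delta_p(V)\|_p\lesssim\|M^*\|_p,\qquad
N_t^*\leq R_t,\qquad\|\theta_t(N)\|\leq\|\theta_{t-}(M)\|+R_t .
\]
Here $R$ is predictable and increasing, $R_0=0$ and $\|R_\infty\|_p\lesssim\|M^*\|_p$.
\end{lemma}

\begin{proof}
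Let $g=\Delta M\one_{\{\|\Delta M\|>3M^*_-\}}$ and $B_t=\delta_{p,t}(g)$. Then $\|g\|\leq3\Delta M^*$. Hence $\sum_{u\leq t}\|g_u\|\leq3M_t^*$ and $\|B_\infty\|_p\leq3\|M^*\|_p$. Put $V=I(g^\sharp)$, with $g^\sharp$ as in Lemma~\ref{lem:trunc}. That lemma and \eqref{eq:centre} give the bound on $V$, and also
\[
\|\theta_{t-}(V)\|\leq3M^*_{t-}+2B_t,\qquad\|\Delta N_t\|\leq3M^*_{t-}+4B_t .
\]
So we can take $R_t=7M^*_{t-}+6B_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Lemmas~\ref{lem:high} and \ref{lem:low} cover (I), (IV) and (V). Let $p\leq q$, and take $N$, $V$ and $R$ from Lemma~\ref{lem:Davis}.

\emph{Step 1: case (II), and the maximal bound in case (III).} Lemma~\ref{lem:high}, with both exponents equal to $q$, gives
\[
\|\sigma_\tau(N)+\delta_{q,\tau}(N)\|_q\lesssim\sqrt q\,\|R_\tau\|_q .
\]
By Lemma~\ref{lem:Leng}, $\|\sigma(N)+\delta_q(N)\|_p\lesssim\sqrt q\,\|M^*\|_p$. If $p\geq2$, then in addition $\sigma(V)\leq\delta_2(V)\leq\delta_1(V)+\delta_p(V)$. Thus $\tn M_{p,q}\lesssim\sqrt q\,\|M^*\|_p$ in both cases. In (II), Doob's inequality gives $\|M^*\|_p\leq2\|M_\infty\|_p$.

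\emph{Step 2: case (VI).} By Lemma~\ref{lem:low}, $\|\Gamma_\tau(N)\|_q\lesssim\|\theta_\tau(N)\|_q$. The right side is at most $q'\|R_\tau\|_q$, by Doob's inequality for each $s$. It is also at most $\big\|\,\|\theta_{\tau-}(M)\|+R_\tau\big\|_q$. Two applications of Lemma~\ref{lem:Leng} give
\[
\tn M_{p,q}\leq\|\Gamma_\infty(N)\|_p+\|\delta_p(V)\|_p
\lesssim\min\{q'\|M^*\|_p,\ \|\theta_\infty(M)\|_p\}.
\]
It remains to note that $\|\theta_\infty(M)\|_p\leq p'\|M_\infty\|_p$ for $1<p\leq q$. Indeed, for finitely many times $t_j$, the map $M_\infty\mapsto(M_{t_j})_j$ from $L^p(\Omega;\ell^q_n)$ to $L^p(\Omega;\ell^q_n(\ell^\infty))$ has norm at most $p'$ for $q=p$ and for $q=\infty$, by Doob's inequality. Complex interpolation and approximation give the claim.

\emph{Step 3: the terminal bound in case (III).} Let $1<p<2\leq q$ and $\eps>0$, and put
\[
Z_t=\E(\|M_\infty\|+\eps\,|\,\cF_t),\qquad W_t=Z^*_{t-},\qquad Y=M/Z,\qquad
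\bQ=\frac{Z_\infty}{\E Z_\infty}\,\bP .
\]
Then $Y$ is an admissible $\bQ$-martingale with $\|Y_t\|\leq1$. Let $Y^c$ be its continuous martingale part under $\bP$. The product rule gives $M^c=Y_-\cdot Z^c+Z_-\cdot Y^c$ and $\Delta M=f^1+f^2+f^3$, where
\[
f^1=Y_-\Delta Z\,\one_{\{Z\leq2W\}},\qquad
f^2=Z\Delta Y\,\one_{\{Z\leq2W\}},\qquad
f^3=\Delta M\,\one_{\{Z>2W\}}.
\]
Since $\|f^3\|\leq3\Delta Z^*$, we have $\|\delta_p(f^3)\|_p\leq3\|Z^*\|_p$.

Let $b=\br{Z^c}_\infty+\br{\Delta Z\one_{\{Z\leq2W\}}}_\infty$. Apply Lemma~\ref{lem:scalar} to $m=Z$ with $r=p$. As in \eqref{eq:young}, this gives $\|b^{1/2}\|_p\lesssim\|Z^*\|_p$. The triangle inequality in $L^{q/2}(S)$ shows that $\sigma(Y_-\cdot Z^c)$ and $\sigma(f^1)$ are at most $b^{1/2}$. Also $\delta_q(f^1)^q\leq(2Z^*)^{q-2}b$. So the terms treated so far contribute at most $Cp'\|Z_\infty\|_p$.

We claim that the remaining quantity $T=\sigma(Z_-\cdot Y^c)+\sigma(f^2)+\delta_q(f^2)$ satisfies
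\begin{equation}\label{eq:claim}
\|T\|_p\lesssim\sqrt q\,\|Z^*\|_p^{1/q'}\|Z_\infty\|_p^{1/q}.
\end{equation}
Given \eqref{eq:claim}, Doob's inequality and $\eps\downarrow0$ finish the proof.

\emph{Step 4: proof of \eqref{eq:claim}.} For $k\in\mathbb Z$ put
\[
\lambda_k=e^{kp'},\qquad\tau_k=\inf\{t:Z_t>\lambda_k\},\qquad J_k=(\tau_k,\tau_{k+1}].
\]
The intervals $J_k$ partition $(0,\infty)$. On $J_k$ we have
\[
W\leq w_k:=(\lambda_{k+1}\wedge Z^*)\one_{\{Z^*>\lambda_k\}}.
\]
The $\bQ$-martingale $Y^k=Y^{\tau_{k+1}}-Y^{\tau_k}$ satisfies $\|Y^k_\infty\|\leq2\cdot\one_{\{Z^*>\lambda_k\}}$. Let $u^k$ be its pointwise predictable bracket under $\bQ$, and define the predictable increasing process
\[
G^k_t=\int_S\int_0^t(u^k)^{q/2-1}\ud u^k\ud s+\delta^{\bQ}_{q,t}(Y^k)^q .
\]
Then $G^k_\infty\leq\sigma^{\bQ}(Y^k)^q+\delta_q^{\bQ}(Y^k)^q$. Lemma~\ref{lem:high} under $\bQ$ gives
\begin{equation}\label{eq:Gk}
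\E\int Z_-\ud G^k=\E Z_\infty G^k_\infty\leq(C\sqrt q)^q\,\E Z_\infty\one_{\{Z^*>\lambda_k\}}.
\end{equation}

Under $\bP$, put
\[
a^k=\br{(\one_{J_k}Z_-)\cdot Y^c}+\br{\one_{J_k}f^2},\qquad
T_k^q=\int_S(a^k_\infty)^{q/2}\ud s+\delta_q(\one_{J_k}f^2)^q .
\]
If an adapted increasing process $F$ has $\bQ$-compensator $F^{\bQ}$, then $\int Z\ud F$ has $\bP$-compensator $\int Z_-\ud F^{\bQ}$. Indeed, for predictable $v\geq0$,
\[
\E\int vZ\ud F=\E Z_\infty\!\int v\ud F=\E Z_\infty\!\int v\ud F^{\bQ}=\E\int vZ_-\ud F^{\bQ}.
\]
We apply this to the quadratic variation $[Y^k(s)]$ and to $\sum\|\Delta Y^k\|^q$. Using $Z\leq2W$ on the support of $f^2$, we get
\[
\mathrm da^k\leq2WZ_-\ud u^k,\qquad
\mathrm d\big(\delta_{q,\cdot}(\one_{J_k}f^2)^q\big)\leq(2W)^{q-1}Z_-\ud\big(\delta^{\bQ}_{q,\cdot}(Y^k)^q\big).
\]
In particular $a^k\leq2W^2u^k$, and so
\[
\mathrm d(a^k)^{q/2}\leq\tfrac q2\,2^{q/2}\,W^{q-1}Z_-(u^k)^{q/2-1}\ud u^k .
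\]
Since $\frac q2\,2^{q/2}\leq2^q$, it follows that
\[
T_k^q\leq2^qw_k^{q-p}\beta_k,\qquad\text{where }\ \beta_k=\lambda_{k+1}^{p-1}\int Z_-\ud G^k .
\]
We have $\lambda_k^{p-1}=e^{kp}$ and $p<2$. Summing geometric series and using \eqref{eq:Gk}, we obtain
\[
\sum_kw_k^p\lesssim(Z^*)^p,\qquad
\E\sum_k\beta_k\lesssim(C\sqrt q)^q\,\E Z_\infty(Z^*)^{p-1}.
\]
Over disjoint time intervals, $\sigma^2$ is subadditive and $\delta_q^q$ is additive. As $p\leq2\leq q$, this gives $T^p\lesssim\sum_kT_k^p$. By H\"older's inequality,
\begin{align*}
\|T\|_p&\lesssim\Big(\E\sum_kw_k^p\Big)^{\frac1p-\frac1q}\Big(\E\sum_k\beta_k\Big)^{\frac1q}\\
&\lesssim\sqrt q\,\|Z^*\|_p^{1-p/q}\big(\|Z_\infty\|_p\|Z^*\|_p^{p-1}\big)^{1/q},
\end{align*}
which is \eqref{eq:claim}.
\end{proof}

\subsection{Optimality}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:BR}]
Propositions~\ref{prop:upper} and \ref{prop:lower} bound the four constants from above. Clearly $\mathsf U_{p,q}\leq\mathsf U^*_{p,q}$ and $\mathsf L^*_{p,q}\leq\mathsf L_{p,q}$. We give matching examples, all with finite $S$.

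\emph{Step 1: the upper constant.} Let $k=\lceil\kappa(p\vee q)\rceil$ and $n=(2k)^k$, so that $n^{1/(p\vee q)}\lesssim1$. Take $k$ independent variables, each equal to $1$ or $-1$ with probability $1/(2k)$ apiece, and to $0$ otherwise. For this sequence $\sigma=\delta_q=\delta_p=1$, and its sum equals $k$ with probability $1/n$. Hence $\mathsf U_{p,q}\gtrsim k$ if $p\geq q$.

If $p<q$, place $n$ independent copies of the sequence, one after another, on the coordinates of $\ell^q_n$. Then $\sigma=\delta_q=n^{1/q}$, so the $\hat s_{p,q}$-norm is $\lesssim1$. With probability at least $1/2$, some coordinate of the sum equals $k$. Again $\mathsf U_{p,q}\gtrsim k$.

\emph{Step 2: dyadic martingales.} From now on the filtration is generated by independent random signs, one at each step. Every martingale difference then has predictable modulus. Thus $\sigma(d)=\|(\sum_i|d_i|^2)^{1/2}\|$, and $\sigma\leq\delta_r$ for $r\leq q\wedge2$. In each of the six cases this implies
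\[
\|\sigma(d)\|_p\leq\|d\|_{\hat s_{p,q}}.
\]

Let $m^{(k)}$ be a simple random walk, stopped on reaching $\pm2$ or after $2k$ steps. With probability at least $2^{-k}$ it has $\sigma\geq\sqrt k$. The choice $k=\lceil p\rceil$ gives $\mathsf L^*_{p,q}\gtrsim\sqrt p$.

The martingale $\eps_0\prod_{1\leq i\leq j}(1+\eps_i)$, $0\leq j\leq k$, has terminal $L^p$-norm $2^{k/p'}$. It drops to zero at step $j$ with probability $2^{-j}$, by a jump of size $2^{j-1}$. Hence $\E\sigma\geq k/2$, and $k=\lceil p'\rceil$ gives $\mathsf L_{p,q}\gtrsim p'$.

\emph{Step 3: a building block.} There is a finite dyadic martingale $B$ with
\[
B^*\leq8,\qquad\bP(\sigma(B)\geq b)\geq\tfrac12,\qquad b\gtrsim q'\sqrt q .
\]
For $q\geq2$, let $k=\lceil q\rceil$ and run independent copies of $m^{(k)}$ successively on the $2^k$ coordinates of $\ell^q_{2^k}$. For $q<2$, let $k=\lceil q'\rceil$, give $S=\{-1,1\}^k$ the uniform measure, and take the classical Riesz products $B_j(s)=\eps_0\prod_{1\leq i\leq j}(1+\eps_is_i)$. Then $\|B_j\|=2^{j/q'}\leq4$. The last computation of Step 2, carried out in the variable $s$, gives $\sigma(B)\geq k/2$.

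Let $B^1,B^2,\dots$ be independent copies of $B$ on disjoint copies of its measure space.

\emph{Step 4: the factor $p^{1/q}$.} Use at most $k=\lceil p\rceil$ rounds. In round $j$, run $B^j$ and then add $\eps_jB^j_\infty$, where $\eps_j$ is a new sign. Stop if $\eps_j=1$. The resulting martingale has $M^*\leq16$. With probability at least $4^{-k}$, all rounds are played and $\sigma(B^j)\geq b$ for every $j$. In that case $\sigma(M)\geq bk^{1/q}$. Hence $\mathsf L^*_{p,q}\gtrsim bp^{1/q}$.

\emph{Step 5: the factor $(p')^{1/q'}$.} Use at most $k=\lceil p'\rceil$ rounds. In round $j$, add the martingale $2^{j-1}B^j$ and then multiply the whole current value by $1+\eps_j$. Stop if $\eps_j=-1$. The terminal value is $2^k\sum_jB^j_\infty$ with probability $2^{-k}$, and zero otherwise. So $\|M_\infty\|_p\leq32k^{1/q}$.

The events that we stop at zero in round $j$ and that $\sigma(B^j)\geq b$ are disjoint for different $j$. The $j$-th has probability at least $2^{-j-1}$, and on it $\sigma(M)\geq2^{j-1}b$. Thus $\E\sigma(M)\geq kb/4$, and $\mathsf L_{p,q}\gtrsim b(p')^{1/q'}$.

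One of $p^{1/q}$ and $(p')^{1/q'}$ is at most $2$. Steps 2, 4 and 5 therefore give $\mathsf L^*_{p,q}\gtrsim\ell^*_{p,q}$ and $\mathsf L_{p,q}\gtrsim\ell_{p,q}$.
\end{proof}

\begin{remark}
For $p=q$, Theorem~\ref{thm:BR} is essentially a scalar statement, and the orders were known. The order $p/\log p$ is due to Johnson, Schechtman and Zinn \cite{JSZ} for independent variables and to Hitczenko \cite{Hit90} for martingales. Jiao, Os\c{e}kowski, Wu and Zuo \cite{JOWZ} recently proved it for noncommutative martingales, again with a single exponent. For the lower constants on the diagonal see \cite{Bur73,Wang,Ran}.

Off the diagonal, the bounds of Pinelis \cite{Pin} apply for $q\geq2$ and have optimal growth in $p$. They involve $\delta_2$ in place of the smaller quantity $\sigma$, and cannot be reversed for $q>2$. Yaroslavtsev \cite{Y1,Y2} obtained two-sided estimates in all UMD spaces for $p\geq1$, in terms of Gaussian and decoupled norms, with constants depending on $p$ and on the space. These results do not determine the constants considered here.

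Our arguments give orders of magnitude, not exact constants. They use the lattice structure of $L^q$ and do not cover the noncommutative inequalities of \cite[Section 6]{DY}.
\end{remark}

\section{Optimal bounds for $L^q$-valued stochastic integrals}\label{sec:SI}

\subsection{Martingales in continuous time}
Proposition~\ref{prop:lower} already covers continuous time. We now transfer the upper bound, following the discretizations in \cite[Section 5]{DY}.

\begin{proposition}\label{prop:cont}
If $1\leq p,q<\infty$ and $M$ is admissible, then $\|M^*\|_p\lesssim\kappa(p\vee q)\tn M_{p,q}$.
\end{proposition}

\begin{proof}
Averaging over finitely many disjoint subsets of $S$ of finite measure increases neither $\sigma$ nor $\delta_r$. Such averaging operators approximate the identity strongly. By Fatou's lemma we may therefore assume that $S$ is finite.

Let $t_i=i2^{-m}$, let $\E_i=\E(\cdot|\cF_{t_i})$, and write $\Delta_iA=A_{t_i}-A_{t_{i-1}}$. Suppose that $A$ is continuous and adapted, is constant after a fixed time, and has total variation with finite moments of all orders. Then for dyadic $t$,
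\begin{equation}\label{eq:laplace}
\sum_{t_i\leq t}\E_{i-1}\Delta_iA\to A_t\quad\text{in every }L^r,\ r<\infty,\quad\text{as }m\to\infty .
\end{equation}
Indeed, the difference has second moment at most $\E\sum_i|\Delta_iA|^2$, which tends to zero. It is bounded in every $L^r$ by Lemma~\ref{lem:Garsia}.

\emph{Step 1: the continuous part.} By stopping, we may assume that $M^c$ and $\br{M^c}$ are bounded and constant after a fixed time. Put $d^m_i=\Delta_iM^c$. By \eqref{eq:laplace}, $\sigma(d^m)\to\sigma(M^c)$ in $L^p$. For $r>2$,
\[
\sum_i\|d_i^m\|^r\leq\max_i\|d_i^m\|^{r-2}\sum_i\|d_i^m\|^2 .
\]
By continuity and Burkholder's square function inequality, all moments of the right side tend to zero. So $\delta_r(d^m)\to0$ in $L^p$ by Lemma~\ref{lem:Garsia}. Together with \eqref{eq:mink}, this gives $\limsup_m\|d^m\|_{s_{p,q}}\leq\|\sigma(M^c)\|_p$ in all six cases. Proposition~\ref{prop:upper} now yields the required bound for $M^c$.

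\emph{Step 2: reduction to finitely many jumps.} Exhaust the jumps of $M$ by stopping times $\tau_k$ with disjoint graphs, each of them predictable or totally inaccessible. Let $f^n$ consist of the jumps at $\tau_1,\dots,\tau_n$ that occur by time $n$ and have norm at most $n$. The process $M-M^c$ is the compensated sum of its jumps, so $I(f^n)\to M-M^c$ locally uniformly in probability. Also $\|f^n\|_{s_{p,q}}\leq\|\Delta M\|_{s_{p,q}}$. By Fatou's lemma and the triangle inequality, it suffices to prove
\begin{equation}\label{eq:If}
\|I(f)^*\|_p\lesssim\kappa(p\vee q)\|f\|_{s_{p,q}}
\end{equation}
when $f$ is bounded, vanishes after a fixed time, and is supported by finitely many stopping times of the same kind.

\emph{Step 3: predictable times.} Arrange the times in increasing order. The sequence $0,f_{\tau_1},0,f_{\tau_2},\dots$ is adapted to
\[
\cF_{\tau_1-}\subset\cF_{\tau_1}\subset\cF_{\tau_2-}\subset\cF_{\tau_2}\subset\cdots.
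\]
It has the same $\sigma$, $\delta_r$ and $I(\cdot)^*$ as $f$, and the same is true for each summand of $f$. So \eqref{eq:If} follows from Proposition~\ref{prop:upper}.

\emph{Step 4: totally inaccessible times.} For a jump process $g$ with $|g|\leq|f|$, let $g_i^{(m)}$ be the value of $g$ at the first of the given times in $(t_{i-1},t_i]$, and zero if there is none. This is linear in $g$. For $\phi(x)=|x(s)|^2$ and for $\phi(x)=\|x\|^r$,
\[
\E_{i-1}\phi(g_i^{(m)})\leq\E_{i-1}\Delta_i(\phi\star\nu^g).
\]
The process $\phi\star\nu^g$ is continuous and has all moments. Applying \eqref{eq:laplace} to each summand of a decomposition of $f$, we get $\limsup_m\|f^{(m)}\|_{s_{p,q}}\leq\|f\|_{s_{p,q}}$.

The probability that two of the times fall into one interval tends to zero. Together with \eqref{eq:laplace} for $x\star\nu^f$, this shows that $\sum_{t_i\leq t}(f_i^{(m)}-\E_{i-1}f_i^{(m)})\to I(f)_t$ in $L^1$ for dyadic $t$. Now \eqref{eq:If} follows from Proposition~\ref{prop:upper} and Fatou's lemma.
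\end{proof}

\subsection{Integrals with respect to Hilbert space-valued local martingales}
Let $M=M^c+M^{\rm q}+M^{\rm a}$ be the canonical decomposition of an $H$-valued local martingale. Here $M^c$ is continuous, $M^{\rm q}$ is purely discontinuous and quasi-left continuous, and $M^{\rm a}$ is purely discontinuous with accessible jumps. Let $\Phi$ be elementary predictable, that is, a finite sum of terms $\one_{(u,v]\times F}\,h\otimes x$ with $F\in\cF_u$, $h\in H$ and $x\in L^q$. Then $\Phi\cdot M$ is admissible. The norm of \cite{DY} is
\begin{equation}\label{eq:DYnorm}
\tn\Phi_{M,p,q}=\|\gamma(\Phi\cdot M^c)\|_p+\|\Phi_H\|_{\mathcal I_{p,q}}+\|\Phi\cdot M^{\rm a}\|_{\mathcal A_{p,q}},
\end{equation}
with the following terms.
\begin{itemize}
\item $\gamma(\Phi\cdot M^c)=(\E'\|G\|^2)^{1/2}$, where, given $\omega$, $G$ is a centred Gaussian vector whose covariance is the terminal quadratic covariation of $\Phi\cdot M^c$.
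\item $\Phi_H(t,h)=\Phi_th$. The space $\mathcal I_{p,q}$ is formed by \eqref{eq:six} from predictable functions on $\R_+\times\Omega\times H$, with $\sigma$ and $\delta_r$ defined by integration against the compensator of the jump measure $\mu$ of $M^{\rm q}$.
\item $\mathcal A_{p,q}$ is formed by \eqref{eq:six} from purely discontinuous martingales with accessible jumps, with $\sigma$ and $\delta_r$ evaluated on their jump processes.
\end{itemize}
The square function version in Theorem~\ref{thm:SI} has $\sigma(\Phi\cdot M^c)$ in place of $\gamma(\Phi\cdot M^c)$.

\begin{lemma}\label{lem:identify}
We have $\|\Phi_H\|_{\mathcal I_{p,q}}+\|\Phi\cdot M^{\rm a}\|_{\mathcal A_{p,q}}\eqsim\|\Phi\Delta M\|_{s_{p,q}}$.
\end{lemma}

\begin{proof}
The jumps of $M^{\rm q}$ and $M^{\rm a}$ occur at different times. By monotonicity of the norm, it suffices to treat the two parts separately.

A decomposition $\Phi_H=\sum_jF^j$ gives jump processes $F^j(t,\Delta M_t^{\rm q})$ with the same norms. Conversely, let $\Phi\Delta M^{\rm q}=\sum_jf^j$. Let $F^j$ be the conditional expectation of $f^j$, under the measure $\bP\otimes\mu$, given the predictable $\sigma$-algebra on $\R_+\times\Omega\times H$. Then $\sum_jF^j=\Phi_H$. Jensen's inequality, tested against nonnegative predictable processes, shows that $\sigma(F^j)\leq\sigma(f^j)$ and $\delta_r(F^j)\leq\delta_r(f^j)$ a.s. Hence $\|\Phi_H\|_{\mathcal I_{p,q}}=\|\Phi\Delta M^{\rm q}\|_{s_{p,q}}$.

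Clearly $\|\Phi\Delta M^{\rm a}\|_{s_{p,q}}\leq\|\Phi\cdot M^{\rm a}\|_{\mathcal A_{p,q}}$. Conversely, let $\Phi\Delta M^{\rm a}=\sum_jf^j$ have finite norm. Let $(\tau_k)$ be predictable times with disjoint graphs that exhaust the jumps of $M^{\rm a}$. By Proposition~\ref{prop:upper} and dominated convergence, each series
\[
\sum_k\big(f^j_{\tau_k}-\E(f^j_{\tau_k}|\cF_{\tau_k-})\big)\one_{[\tau_k,\infty)}
\]
converges in $L^p$, uniformly in time. The sums form a martingale decomposition of $\Phi\cdot M^{\rm a}$. So \eqref{eq:centre} gives $\|\Phi\cdot M^{\rm a}\|_{\mathcal A_{p,q}}\leq2\|\Phi\Delta M^{\rm a}\|_{s_{p,q}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SI}]
\emph{Step 1: the estimates.} By Lemma~\ref{lem:identify}, the square function version of \eqref{eq:DYnorm} is $\eqsim\tn{\Phi\cdot M}_{p,q}$. Its two estimates follow from Propositions~\ref{prop:lower} and \ref{prop:cont}. Next, $\sigma(\Phi\cdot M^c)=\|(\E'|G|^2)^{1/2}\|$. Comparison of Gaussian moments at each point of $S$, together with Minkowski's inequality, gives
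\[
\sigma(\Phi\cdot M^c)\lesssim\gamma(\Phi\cdot M^c)\lesssim\sqrt q\,\sigma(\Phi\cdot M^c).
\]
This proves the estimates for \eqref{eq:DYnorm}.

\emph{Step 2: discrete examples.} Every $\ell^q_n$-valued martingale on $[0,T]$ that starts at zero is a stochastic integral, with $H=\R^n$ and $\Phi=\one_{(0,T]}\mathrm{Id}$. The examples of Section~\ref{sec:examples} therefore prove all the optimality claims, except for the lower estimate with the Gaussian norm when $q>2$.

\emph{Step 3: a continuous example.} Let $q>2$. Then $\sqrt q\,\ell^*_{p,q}\eqsim q+\sqrt{pq}$. Let $\tau$ be the exit time of a Brownian motion from $(-1,1)$, and let $g$ be an independent standard Gaussian variable. Both $\bP(\tau\geq q)$ and $\bP(g^2\geq q)$ are at least $e^{-Cq}$. So there is an integer $n\geq e^q$ with $n^{1/q}\lesssim1$ and $\bP(\sqrt\tau\,|g|\geq q)\geq1/n$.

We construct a continuous martingale $M$ in $\ell_n^q$ in rounds. In round $i$, the coordinates perform independent Brownian motions, each stopped on reaching $\pm1$. Let $\tau_{ij}$ be the time taken by coordinate $j$. Once all have stopped, multiply the resulting vector by a new real Brownian motion, started at $1$ and stopped on reaching $0$ or $2$. At $0$ begin the next round, and at $2$ stop.

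Then $M^*\leq2n^{1/q}\lesssim1$. The number $R$ of rounds is independent of the $\tau_{ij}$, and $\bP(R\geq k)=2^{1-k}$. The quadratic covariation matrix of $M$ dominates the diagonal matrix with entries $\sum_{i\leq R}\tau_{ij}$. Hence, with independent standard Gaussian variables $g_j$,
\[
\|\gamma(M)\|_p\geq2^{(1-k)/p}\;\E\max_{j\leq n}\Big(\sum_{i\leq k}\tau_{ij}\Big)^{1/2}|g_j|\qquad(k\geq1).
\]
For $k=1$, the right side is $\gtrsim q$ by the choice of $n$. For $k=\lceil p\rceil$, use Jensen's inequality and $\E(\sum_{i\leq k}\tau_{ij})^{1/2}\geq\sqrt k\,\E\sqrt\tau$. The right side is then $\gtrsim\sqrt p\,\E\max_j|g_j|\gtrsim\sqrt{pq}$. Taking $\Phi=\one_{(0,T]}\mathrm{Id}$ and letting $T\to\infty$ completes the proof.
\end{proof}

\end{document}
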